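\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{lema}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\longrightarrow}
\newcommand{\pf}{\noindent\emph{Proof.}\, }
\newcommand{\qed}{\hfill $\square$\medskip}

\title{Projective mod $p$ Galois representations\\
that are not realized in bounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
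By Serre's modularity conjecture, every odd irreducible representation of the
absolute Galois group of $\Q$ into $\PGL_2(\F_p)$ comes from an abelian variety
of $\GL_2$-type. We prove that, for every fixed odd prime $p$, the dimension of
this variety cannot be bounded. Neither can the dimension of its absolutely
simple factors, which are the higher-dimensional analogues of $\Q$-curves. For
$p=3$ and $p=5$ our representations are surjective, and their determinant can be
taken to be cyclotomic or not. We also show that almost no integer divides the
conductor of the character of a weight two newform of bounded degree. The
results are unconditional. They rest on an inductive choice of ramified primes
that forces the field of traces to grow.
\end{abstract}

%-----------------------------------------------------------------------
\section{\large Introduction}

In what follows $p$ is an odd prime, $\Qbar$ is the algebraic closure of $\Q$
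in $\C$, $\G_L$ is the absolute Galois group of a field $L$ and $c\in\G_\Q$ is
complex conjugation. By a \emph{newform} we mean a normalized cuspidal newform
of weight two, with arbitrary level and character. A newform $f$ determines an
abelian variety $A_f$ over $\Q$ whose dimension is the degree of the coefficient
field of $f$. Up to isogeny, these are all the simple abelian varieties of
$\GL_2$-type \cite{Ri92,KW}. If $f$ has no CM, then $A_f$ is isogenous over
$\Qbar$ to a power of a simple abelian variety $B_f$, its \emph{building block}.
The building blocks of dimension one are the non-CM $\Q$-curves. The torsion of
$A_f$ at a prime above $p$ gives a projective representation of $\G_\Q$, and we
say that $f$ \emph{realizes} it.

Suppose conversely that we are given a representation
$$\varrho\,\colon\,\G_\Q\,\To\,\PGL_2(\F_p).$$
Fern\'andez \cite{Fe05} constructed twisted modular curves that classify the
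quadratic $\Q$-curves of a given degree realizing $\varrho$. As he does, we speak
of the \emph{cyclotomic} case when $\det\varrho$ is the mod $p$ cyclotomic
character modulo squares, and of the \emph{non-cyclotomic} case otherwise. If
$\varrho$ is absolutely irreducible and \emph{odd}, that is $\varrho(c)\neq1$,
then by \cite{KW} some newform realizes it. We ask whether, once $p$ is fixed,
building blocks of bounded dimension are enough. Bounded dimension does suffice
for representations into $\SL_2(\F_4)$, and for linear mod $3$ and mod $5$
representations with cyclotomic determinant \cite{SBT,Cal}.

We prove that the answer is negative for every odd $p$. Given $g\geq1$, there is
an odd octahedral representation such that, for every odd $p$, each newform
realizing it in $\PGL_2(\F_p)$ has $\dim B_f>g$ (Theorem~\ref{octa}). For $p=3$
and $p=5$ there are surjective examples, in both the cyclotomic and the
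non-cyclotomic case (Corollaries \ref{three} and \ref{five}). In particular,
none of the curves that \cite{Fe05} attaches to these representations has a
non-cuspidal non-CM rational point, whatever the degree. For linear
representations and the dimension of $A_f$, the determinant alone is almost
always an obstruction (Theorem~\ref{density}).

Earlier results concern either a small dimension or a large prime. For $p=3$,
realization by $\Q$-curves of degree two is studied in \cite{FLR}, and a
necessary condition for realization by $\Q$-curves is given in \cite{Fe03}.
Calegari \cite{Cal} and Dieulefait \cite{Di1} found non-elliptic representations
with cyclotomic determinant for all $p\geq7$. Arguments as in \cite{Di2,GP}
exclude a given dimension when $p$ is large compared with it. With $p$ fixed, the
difficulty is that no bound in terms of the dimension is known for the
discriminant of the endomorphism algebra, or for the degrees of the isogenies
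between conjugates. So infinitely many moduli spaces must be treated at once.

Section \ref{blocks} shows that a certain kind of ramification of $\varrho$ at a
prime $\ell$ gives an equation $t+t'=4\ell$ in the centre of the endomorphism
algebra of $B_f$. In Sections \ref{chains} and \ref{bound} we choose such primes
one after another, so that each equation has no solution in the field produced
by the previous ones. Sections \ref{octahedral} and \ref{families} construct the
projective representations, and Section \ref{linear} deals with linear ones. Two
ingredients are familiar from the study of coefficient fields. One is the
finiteness of Weil numbers of bounded degree, as in \cite{Se}. The other is the
use of coefficients at ramified primes, which in odd weight gives lower bounds
for all the newforms of suitable level and character \cite{BPR}.

Two questions remain open for $p\geq7$. Our examples are then not surjective, and
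the method says nothing about linear representations with cyclotomic
determinant. See Remarks \ref{limit} and \ref{largep}.

%-----------------------------------------------------------------------
\section{\large Projective mod $p$ Galois representations attached to
building blocks}\label{blocks}

We first recall the facts on newforms that we need, and then derive two
consequences at ramified primes. Fix an embedding of $\Qbar$ into $\Qbar_p$.
Since the Galois conjugates of a newform are newforms, this choice is no
restriction.

Let $f=\sum a_ne^{2\pi inz}$ be a newform with character $\eps$ and coefficient
field $E$. Consider the $p$-adic representation
$$\rho_f\,\colon\,\G_\Q\,\To\,\GL_2(\Qbar_p)$$
on the Tate module of $A_f$. Its determinant is the product of $\eps$ and the
cyclotomic character. After conjugation it takes values in $\GL_2(\mathcal O)$,
with $\mathcal O$ the ring of integers of a finite extension of $\Q_p$. We say
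that $f$ realizes $\varrho\colon\G_\Q\to\PGL_2(\Fbar_p)$ if, for some such
conjugate, the reduction of $\rho_f$ induces $\varrho$ up to conjugation. Note
that the kernel of reduction in $\PGL_2(\mathcal O)$ is a pro-$p$ group.

For a prime $r\neq p$, let $D_r$ be a decomposition group at $r$ and $I_r$ its
inertia subgroup. A \emph{Frobenius element} at $r$ is any element of $D_r$ that
acts on the residue field as the $r$-th power. A \emph{Weil $r$-number} is an
algebraic integer all of whose conjugates have absolute value $\sqrt r$. Let
$\sigma$ be a Frobenius element at $r$ or an element of $I_r$. The following
holds whether or not $r$ divides the level, by \cite{Car} and the theory of
semistable reduction \cite{SGA}.
\begin{itemize}
\item[(A)] The trace $a(\sigma)$ of $\rho_f(\sigma)$ lies in $E$. For
$\gamma\in\G_\Q$, the trace of $\rho_{{}^\gamma\!f}(\sigma)$ is
${}^\gamma a(\sigma)$.
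\item[(B)] If $\sigma\in I_r$, the eigenvalues of $\rho_f(\sigma)$ are roots of
unity. If $\sigma$ is a Frobenius element, they are algebraic integers. In the
latter case they are Weil $r$-numbers when $\rho_f(I_r)$ is finite, and their
ratio is $r^{\pm1}$ otherwise.
\end{itemize}
Put $t(\sigma)=a(\sigma)^2/\eps(\sigma)$. If $u$ is the ratio of the eigenvalues
of $\rho_f(\sigma)$, then
\begin{equation}\label{t}
t(\sigma)\,=\,\left\{\begin{array}{ll}
2+u+u^{-1} & \text{for $\sigma$ in $I_r$,}\\[3pt]
r\,(2+u+u^{-1}) & \text{for a Frobenius element $\sigma$.}
\end{array}\right.
\end{equation}
So, for a Frobenius element at $r$, the number $t(\sigma)$ is an algebraic
integer with all its conjugates in the interval $[0,(r+1)^2]$.

Assume now that $f$ has no CM. Let $F=F_f$ be the field generated by the numbers
$a_r^2/\eps(r)$, for $r$ not dividing the level. We use the following results of
Ribet \cite{Ri80,Ri92}; see also \cite{Py}.
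\begin{itemize}
\item[(C)] The dimension of $B_f$ is $[F:\Q]$ or $2\,[F:\Q]$. For each
$\gamma\in\G_F$ there is a unique character of finite order $\chi_\gamma$ of
$\G_\Q$ such that $\rho_{{}^\gamma\!f}\simeq\rho_f\otimes\chi_\gamma$.
\end{itemize}
The map in the next statement is the \emph{degree map} of the building block, and
its description by inner twists is known \cite{Py,Qu}. We give the proof because
we need it at ramified primes.

\begin{prop}\label{degree}
Let $f$ be a non-CM newform. There is a continuous homomorphism
$$\delta\,\colon\,\G_\Q\,\To\,F^*/{F^*}^2$$
with the following properties, for every prime $r\neq p$.
\begin{itemize}
\item[{\rm(i)}] If $\sigma$ is a Frobenius element at $r$ or lies in $I_r$, then
$t(\sigma)\in F$. If moreover $t(\sigma)\neq0$, then $t(\sigma)$ represents
$\delta(\sigma)$.
\item[{\rm(ii)}] If $f$ realizes a representation unramified at $r$, then
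$\delta$ is unramified at $r$.
\end{itemize}
\end{prop}

\pf For $\gamma\in\G_F$ and $\sigma\in\G_\Q$, choose a square root $s$ of
$\eps(\sigma)$ and put
$$\psi(\gamma,\sigma)\,=\,\chi_\gamma(\sigma)\,s/{}^\gamma s.$$
This does not depend on the sign of $s$, and it is multiplicative in $\sigma$.
Taking determinants in (C) gives ${}^\gamma\eps=\chi_\gamma^2\,\eps$, so
$\psi=\pm1$. The uniqueness in (C) gives
$\chi_{\gamma\gamma'}=\chi_\gamma\,{}^\gamma\chi_{\gamma'}$. Hence
$\psi(\cdot,\sigma)$ is a cocycle with values in $\{\pm1\}$, that is, a
character of $\G_F$. Let $\delta(\sigma)$ be its class under Kummer theory. The
kernel of $\delta$ is open because there are finitely many characters
$\chi_\gamma$.

Take $\sigma$ as in (i). By (A) and (C) we have
${}^\gamma a(\sigma)=\chi_\gamma(\sigma)\,a(\sigma)$. So $b=a(\sigma)/s$
satisfies ${}^\gamma b=\psi(\gamma,\sigma)\,b$ for all $\gamma\in\G_F$. Since
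$b^2=t(\sigma)$, this proves (i).

In the situation of (ii), let $\tau\in I_r$. The ratio of the eigenvalues of
$\rho_f(\tau)$ is a root of unity that reduces to $1$, so its order $n$ is a
power of $p$. Then $t(\tau^n)=4$ by (\ref{t}), and $\delta(\tau)^n=1$ by (i). As
$n$ is odd, $\delta(\tau)=1$. \qed

We say that $\varrho$ is \emph{of cyclic type} at a prime $\ell$ if
$\varrho(I_\ell)$ has order two and $\varrho(D_\ell)$ is cyclic.

\begin{prop}\label{local}
Let $f$ realize a representation $\varrho$ that is of cyclic type at an odd prime
$\ell\neq p$. Then there are Frobenius elements $\sigma,\sigma'$ at $\ell$ with
$$t(\sigma)+t(\sigma')\,=\,4\,\ell.$$
\end{prop}

\pf Let $D$ and $I$ be the images of $D_\ell$ and $I_\ell$ in
$\PGL_2(\mathcal O)$. The group $I$ has a pro-$p$ subgroup of index two. Since
$\ell\nmid2p$, it is a quotient of tame inertia, hence procyclic. So it contains
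exactly one involution $\iota$, which must be central in $D$. Choose a basis over
$\Qbar_p$ in which $\iota$ is diagonal. Each element of $D$ is then diagonal or
antidiagonal. An antidiagonal element would generate with $\iota$ a Klein
four-group, and this would inject into the cyclic group $\varrho(D_\ell)$. Hence
$\rho_f(D_\ell)$ is diagonal.

Take any Frobenius element $\sigma$, and put $\sigma'=\sigma\tau$ with
$\tau\in I_\ell$ mapping to $\iota$. The ratios of the eigenvalues at $\sigma$
and $\sigma'$ are $u$ and $-u$, and we conclude by (\ref{t}). \qed

%-----------------------------------------------------------------------
\section{\large Chains of auxiliary primes}\label{chains}

Here we select the primes at which our representations will be prescribed. The
selection depends on an integer $g\geq1$, fixed from now on, but not on $p$.

For a prime $r$, let $\mathcal T(r)$ be the finite set of algebraic integers of
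degree at most $g$ with all their conjugates in $[0,(r+1)^2]$. Let $M(r)$ be the
field generated by the square roots of the elements of $\mathcal T(r)$. It is a
totally real finite Galois extension of $\Q$. It increases with $r$ and contains
$\sqrt{r'}$ for every prime $r'\leq r$.

\begin{lema}\label{pair}
Let $M$ and $\Omega$ be finite Galois extensions of $\Q$, with $M$ totally real.
There are odd primes $q<\ell$, with $q$ as large as we please, such that:
\begin{itemize}
\item[{\rm(i)}] $q$ splits completely in $M\Omega$, while $\ell$ is unramified in
$M\Omega$ and has $c$ in its Frobenius class; in particular $\ell$ splits
completely in $M$;
\item[{\rm(ii)}] $q$ is not a square mod $\ell$;
\item[{\rm(iii)}] for every non-zero $d\in M\cap\mathcal T(q)$ and all
$e,e'\in\{1,d\}$, the equation
$$e\,x^2+e'\,y^2\,=\,\ell$$
has no solution in $M$.
\end{itemize}
\end{lema}

\pf Let $q$ split completely in $M\Omega(\sqrt{-1}\,)$. Call $\mathcal D$ the set
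of non-zero elements of $M\cap\mathcal T(q)$, and $\mathcal D_0$ the subset of
those with even valuation at every prime of $M$ above $q$. Both sets are stable
under $\G_\Q$. The field $M'$ generated over $M$ by the square roots of the
elements of $\mathcal D_0$ is therefore Galois over $\Q$. It is also totally real
and unramified at $q$. Hence $N=M'\Omega(\sqrt{-1}\,)$ does not contain
$\sqrt q$.

By Chebotarev's theorem, there is a prime $\ell>q$ whose Frobenius class in
$N(\sqrt q\,)$ contains the automorphism that equals $c$ on $N$ and changes the
sign of $\sqrt q$. We take $\ell$ unramified in this field and prime to all the
elements of $\mathcal D$. Then (i) and (ii) hold, $\ell\equiv3\pmod4$, and $\ell$
splits completely in $M'$.

To prove (iii), suppose first that $e=e'$ or that $d\in\mathcal D_0$. Embed $M'$
into $\Q_\ell$. There $e$ and $e'$ are units and $-ee'$ is not a square. So the
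non-zero values of $ex^2+e'y^2$ have even valuation, and $\ell$ is not one of
them.

The remaining equation is $x^2+dy^2=\ell$ with $d\notin\mathcal D_0$. Embed $M$
into $\Q_q$ in such a way that $d$ has odd valuation. The two terms cannot have
the same valuation, so a solution would give $\ell\equiv x^2\pmod q$. Since
$q\equiv1\pmod4$, this contradicts (ii) by quadratic reciprocity. \qed

A \emph{chain of length $m$ for $\Omega$} is a sequence of primes
$$q_1<\ell_1<q_2<\ell_2<\dots<q_m<\ell_m$$
in which each pair $(q_i,\ell_i)$ satisfies Lemma \ref{pair} for $\Omega$ and
$M=M_{i-1}$, where
$$M_0=\Q,\qquad M_i=M(\ell_i).$$
The lemma provides chains of any length, with $q_1$ arbitrarily large. We say
that a homomorphism from $\G_\Q$ to a finite group is \emph{adapted} to the chain
if it is trivial on every $D_{q_i}$ and of cyclic type at every $\ell_i$.

%-----------------------------------------------------------------------
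\section{\large A lower bound for the dimension}\label{bound}

The equations of Proposition \ref{local} do not by themselves make $F$ large,
since they have solutions in $\Q$. What restricts them is that the square classes
of their terms are values of the single character $\delta$. We read these values
at the smaller primes $q_i$.

\begin{thm}\label{main}
Let $\varrho\colon\G_\Q\to\PGL_2(\Fbar_p)$ be adapted to a chain of length $m$.
Assume that it ramifies at no more than $R$ primes besides
$\ell_1,\dots,\ell_m$, and that
\begin{equation}\label{length}
2^{\,m-R-4}\,>\,g.
\end{equation}
Then every non-CM newform $f$ realizing $\varrho$ satisfies
$\dim B_f\geq[F_f:\Q]>g$.
\end{thm}

\pf Suppose that $[F:\Q]\leq g$. Then $t(\sigma)\in F\cap\mathcal T(r)$ for every
Frobenius element $\sigma$ at a prime $r\neq p$.

Let $S$ consist of $p$ and the primes at which $\varrho$ ramifies. Let $\Gamma$
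be the Galois group of the compositum of all quadratic fields unramified at the
primes outside $S$. Its order is at most $2^{|S|+1}\leq2^{m+R+2}$, and $\delta$
factors through it by Proposition~\ref{degree}.

Let $J$ be the set of indices $i$ with $p\notin\{q_i,\ell_i\}$, so that
$|J|\geq m-1$. For $i\in J$, choose a Frobenius element $\phi_i$ at $q_i$, and
Frobenius elements $\sigma_i,\sigma_i'$ at $\ell_i$ as in
Proposition~\ref{local}. We have $t(\phi_i)\neq0$, because $\rho_f(\phi_i)$
reduces to a scalar matrix and $p$ is odd. For $0\leq i\leq m$, let $\Gamma_i$ be
the subgroup of $\Gamma$ generated by those of the elements
$$\phi_j,\ \sigma_j,\ \sigma_j'\qquad(j\in J,\ j\leq i)$$
at which $t$ does not vanish, and put $F_i=F\cap M_i$. We claim that
\begin{equation}\label{step}
[\Gamma_i:\Gamma_{i-1}]\ [F_i:F_{i-1}]\ \geq\ 4\qquad\text{for every }i\in J.
\end{equation}
Multiplying these inequalities gives $4^{m-1}\leq2^{m+R+2}g$, against
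(\ref{length}). So it is enough to prove the claim.

The quadratic character of conductor $\ell_i$ factors through $\Gamma$. For
$j<i$, the primes $q_j$ and $\ell_j$ are squares mod $\ell_i$, since their square
roots lie in $M_{i-1}$ and $\ell_i$ splits completely in that field. So the
character is trivial on $\Gamma_{i-1}$. It is not trivial on $\phi_i$, by
Lemma~\ref{pair}\,(ii). Hence $\phi_i\notin\Gamma_{i-1}$. If (\ref{step}) fails,
we must then have
$$\Gamma_i\,=\,\Gamma_{i-1}\cup\phi_i\,\Gamma_{i-1}
\qquad\text{and}\qquad F_i\,=\,F_{i-1}.$$
The fields $M_{i-1}$ and $M_i$ are Galois over $\Q$, so the second equality says
that $[FM_i:M_i]=[FM_{i-1}:M_{i-1}]$. Therefore
\begin{equation}\label{disjoint}
FM_{i-1}\cap M_i\,=\,M_{i-1}.
\end{equation}
In particular, $d=t(\phi_i)$ is a non-zero element of
$M_{i-1}\cap\mathcal T(q_i)$.

Each of the chosen generators $\sigma$ of $\Gamma_{i-1}$ has $t(\sigma)\neq0$ and
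$\sqrt{t(\sigma)}\in M_{i-1}$. By Proposition \ref{degree}, all the classes in
$\delta(\Gamma_{i-1})$ thus become squares in $FM_{i-1}$. If $t(\sigma_i)\neq0$,
then $\sigma_i$ lies in $\Gamma_{i-1}$ or in $\phi_i\Gamma_{i-1}$, and so
$$t(\sigma_i)\,=\,e\,x^2\qquad\text{with }e\in\{1,d\},\quad x\in FM_{i-1}.$$
If $t(\sigma_i)=0$, the same holds with $x=0$. The square roots of $t(\sigma_i)$
and of $e$ lie in $M_i$, so $x\in M_{i-1}$ by (\ref{disjoint}). Likewise
$t(\sigma_i')=e'y^2$ with $e'\in\{1,d\}$ and $y\in M_{i-1}$. We obtain
$$e\,(x/2)^2+e'\,(y/2)^2\,=\,\ell_i,$$
which contradicts Lemma \ref{pair}\,(iii). \qed

\begin{rem}\label{limit}{\rm
An adapted representation has no linear lifting whose determinant is the mod $p$
cyclotomic character, provided that some $\ell_i$ differs from $p$. Indeed,
inertia at $\ell_i$ would act through a matrix with eigenvalues $\pm\sqrt{-1}$.
As $\ell_i\equiv3\pmod4$, Frobenius would exchange its eigenlines, and
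$\varrho(D_{\ell_i})$ would not be cyclic. This is why there is no conflict with
\cite{SBT}.}
\end{rem}

%-----------------------------------------------------------------------
\section{\large The octahedral case}\label{octahedral}

We now need adapted representations for which $R$ does not grow with the length
of the chain. For the symmetric group $S_4$ they come from Kummer theory. This
group embeds in $\PGL_2(\F_p)\simeq\mathrm{SO}_3(\F_p)$ for every odd $p$, as the
group of rotations of the cube. The \emph{cubic resolvent} of a surjection
$\G_\Q\to S_4$ is the cubic field given by its composition with $S_4\to S_3$.

A CM newform can only realize representations whose image has an abelian subgroup
of index at most two. So it never realizes one with image $S_4$ or $S_5$.

\begin{thm}\label{octa}
Let $K$ be a non-Galois cubic field and let $g\geq1$. There are infinitely many
surjections $\varphi\colon\G_\Q\to S_4$, with $\varphi(c)\neq1$ and cubic
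resolvent $K$, that have the following property. For every odd prime $p$ and
every embedding of $S_4$ into $\PGL_2(\F_p)$, each newform $f$ realizing the
resulting representation has no CM and satisfies
$$\dim B_f\,>\,g.$$
They can be chosen to ramify at no more than $\log_2g+C$ primes, where $C$
depends only on $K$.
\end{thm}

\pf Let $\Omega$ be the Galois closure of $K$ and let
$\varphi_0\colon\G_\Q\to S_3$ be the corresponding surjection. Let $R-1$ be the
number of prime divisors of twice the discriminant of $K$. Take the least $m$
satisfying (\ref{length}), and a chain of length $m$ for $\Omega$.

Write $S_4=V\rtimes S_3$. The Klein four-group $V$ is the kernel of the sum on the
permutation module $\F_2^{\,3}$, and is a direct summand of it. Over a field $k$
of characteristic zero, the liftings of $\varphi_0$ to $S_4$, up to conjugation by
$V$, are classified by $H^1(\G_k,V)$. By Shapiro's lemma and Kummer theory, this
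is the kernel of the norm
$$(K\otimes k)^*/{(K\otimes k)^*}^2\,\To\,k^*/{k^*}^2.$$

Let $\Sigma$ consist of the real place and the primes of the chain. We prescribe
a local lifting at each of these places.
\begin{itemize}
\item[$\cdot$] At $q_i$, where $\varphi_0$ is trivial, we take the trivial one.
\item[$\cdot$] At the real place we take any non-trivial one.
\item[$\cdot$] At $\ell_i$, the map $\varphi_0$ is unramified and sends Frobenius
to a conjugate of $\varphi_0(c)$. If this is trivial, we take a ramified
quadratic character with values in $V$. If it is a transposition, we choose a
$4$-cycle above it. We map $D_{\ell_i}$ onto the group generated by this cycle,
by the product of an unramified character of order four and a ramified quadratic
character. Both liftings are of cyclic type.
\end{itemize}

By weak approximation, some $\beta\in K^*$ has the corresponding square classes
at all the places of $\Sigma$. These classes do not change if we multiply $\beta$
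by a totally positive element congruent to $1$ modulo the primes of the chain. So,
by Dirichlet's theorem for ray classes, we may assume that $\beta$ is a unit
outside $\Sigma$ and one further prime $\mathfrak r$ of $K$. Put
$\alpha=\beta\,\mathrm N_{K/\Q}(\beta)$. Its norm is a square, so it defines a
lifting $\varphi$ of $\varphi_0$. Since $\mathrm N_{K/\Q}(\beta)$ is a square at
the places of $\Sigma$, this lifting restricts to the prescribed local ones.

Thus $\varphi$ is adapted to the chain and $\varphi(c)\neq1$. Its image maps onto
$S_3$ and meets $V$ non-trivially, so it is $S_4$. Its fixed field is generated
over $\Omega$ by the square roots of the conjugates of $\alpha$. Hence, apart from
the $\ell_i$, it can only ramify at $2$, at the primes ramified in $K$ and at the
prime below $\mathfrak r$. Theorem~\ref{main} now applies, for every odd $p$.
Letting $q_1$ grow gives infinitely many $\varphi$. \qed

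For $p=3$ the embedding is an isomorphism, under which the determinant becomes the
sign. Every quadratic field is generated by the square root of the discriminant
of some cubic field, so we get the following. The cyclotomic case corresponds,
for instance, to $K=\Q(\sqrt[3]2\,)$.

\begin{coro}\label{three}
For every $g$ and every non-trivial quadratic character of $\G_\Q$, there are
infinitely many odd surjective representations $\G_\Q\to\PGL_2(\F_3)$ with that
determinant that are realized by no building block of dimension at most $g$.
\end{coro}

%-----------------------------------------------------------------------
\section{\large Specializations of a family and the case $p=5$}\label{families}

To go beyond $S_4$, we show that adapted representations can be found in any
rational family that has both odd and even members.

Let $\mathcal L$ be a finite Galois extension of $\Q(T_1,\dots,T_n)$ with group
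$G$. We allow $\mathcal L$ to contain constants outside $\Q$. Let $U$ be a dense
open subset of affine space over which the corresponding covering is \'etale. A
point $a$ of $U$ over a field $k$ gives a homomorphism
$\varphi_a\colon\G_k\to G$, up to conjugation. The class of $\varphi_a(c)$ is a
locally constant function on $U(\R)$. Given a homomorphism
$\pi\colon G\to\PGL_2(\Fbar_p)$, we put $\varrho_a=\pi\circ\varphi_a$. We call a
real point $a$ \emph{even} if $\varrho_a(c)=1$, and \emph{odd} otherwise.

We use two classical results. The first is Schinzel's form of Hilbert's
irreducibility theorem \cite{Sch}: an irreducible polynomial in $\Q[T,X]$, of
positive degree in $X$, remains irreducible when $T$ is specialized to any integer
in a suitable residue class. The second follows from the fundamental lemma of the
sieve \cite[Chapter~2]{HR}. For each $h$ there is $\theta>0$ such that, if at
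most $\min(h,r-1)$ residue classes are removed modulo each prime $r<x^\theta$ and
$x$ is large, then some integer in $[x,2x]$ remains.

\begin{thm}\label{family}
Assume that $U(\R)$ contains an even point and an odd point $a_0$. Then, for every
$g$, there are infinitely many distinct specializations $\varphi_a$, with
$a\in U(\Q)$, such that:
\begin{itemize}
\item[$\cdot$] $\varphi_a$ is surjective and $\varphi_a(c)$ is conjugate to
$\varphi_{a_0}(c)$;
\item[$\cdot$] every non-CM newform $f$ realizing $\varrho_a$ has $\dim B_f>g$.
\end{itemize}
\end{thm}

\pf We first reduce to one variable. The rational points with $\varphi_a$
surjective are dense in $U(\R)$ by Hilbert's theorem, so we may assume that $a_0$
is one of them. Restrict the covering to the line through $a_0$ and an even
rational point. Its group is still $G$. Choose a coordinate $T$ on this line that
is infinite at $a_0$. After an affine change of $T$, Schinzel's theorem shows that
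the first condition of the statement holds for every integer $a$ with $|a|$ large.

Let $\Phi\in\Z[T,X]$, monic in $X$, be the minimal polynomial of a generator of
the extension of $\Q(T)$ fixed by $\ker\pi$. Let $\Delta\in\Z[T]$ be its
discriminant. For all but finitely many $a$, the fixed field of $\varrho_a$ is the
splitting field of $\Phi(a,X)$.

Since both parities occur, $\Delta$ has a real zero $b$ such that the roots of
$\Phi(a,X)$ are all real for $a$ just on one side of $b$, and not all real for $a$
just on the other. Changing the sign of $T$ if necessary, let the first side be
$a>b$. Expand the roots of $\Phi$ as power series in $(T-b)^{1/e}$, with $e$
minimal. Their coefficients generate a number field. They are real, because the
series take real values at small positive arguments. The set of roots is stable
under multiplying $(T-b)^{1/e}$ by an $e$-th root of unity, and this forces
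$e\leq2$. If $e$ were $1$, the roots would be real on both sides of $b$. So the
roots have the form
$$y_j(T-b)\,+\,\sqrt{T-b}\ \,z_j(T-b),$$
where $y_j$ and $z_j$ are power series over a number field $K\subset\R$
containing $b$, and some $z_j$ is not zero.

Let $\Omega$ be the Galois closure of $K$. Consider any chain for $\Omega$ made of
primes at which $b$ is integral. Since $c$ fixes $K$, Lemma \ref{pair}\,(i) gives
an embedding of $K$ into $\Q_r$ for each prime $r$ of the chain. By Eisenstein's
theorem, the algebraic series $y_j$ and $z_j$ converge near zero in $\Q_r$. Hence,
for $a\in\Z_r$ close to $b$ and different from it, the splitting field of
$\Phi(a,X)$ over $\Q_r$ is $\Q_r(\sqrt{a-b}\,)$. We ask that $a-b$ be a small
non-zero square in each $\Q_{q_i}$, and that it have large odd valuation in each
$\Q_{\ell_i}$. These are non-empty open conditions. So there is a residue class
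$a_1+A\Z$, with $A$ divisible only by primes of the chain, on which $\varrho_a$ is
adapted.

It remains to count the other ramified primes, all of which divide $\Delta(a)$.
Let $h$ be the degree of $\Delta$. Let $P$ be the set of primes that are at most
$h$ or divide its leading coefficient. Modulo a prime outside $P$ and outside the
chain, the polynomial $\Delta(a_1+Av)$ in $v$ has at most $h$ roots. For large
$x$, the sieve gives an integer $v\in[x,2x]$ such that no such prime below
$x^\theta$ divides $\Delta(a_1+Av)$. As $0<|\Delta(a_1+Av)|\leq x^{h+1}$, the
representation $\varrho_a$ with $a=a_1+Av$ ramifies at no more than
$$R\,=\,|P|+\lceil(h+1)/\theta\rceil$$
primes besides the $\ell_i$. This number does not depend on the chain. We may
therefore take the chain long enough for (\ref{length}) and apply
Theorem~\ref{main}. Letting $q_1$ grow gives infinitely many distinct
specializations. \qed

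\begin{coro}\label{five}
For every $g$, there are infinitely many odd surjective representations of each of
the following kinds whose projective class is realized by no building block of
dimension at most $g$:
\begin{itemize}
\item[{\rm(i)}] $\G_\Q\to\PGL_2(\F_5)$ with non-cyclotomic determinant;
\item[{\rm(ii)}] $\G_\Q\to\PGL_2(\F_5)$ with cyclotomic determinant;
\item[{\rm(iii)}] $\G_\Q\to\GL_2(\F_3)$.
\end{itemize}
\end{coro}

\pf Suppose that $G$ acts linearly and faithfully on $\Q^n$, with a purely
transcendental field of invariants. For $\gamma\in G$ with $\gamma^2=1$, the
points $w\in\C^n$ with $\overline w=\gamma w$ are Zariski dense. A general one
maps to a real point $a$ of the quotient with $\varphi_a(c)=\gamma$. So Theorem
\ref{family} applies, with any involution outside $\ker\pi$ as
$\varphi_{a_0}(c)$.

For (i), let $S_5\simeq\PGL_2(\F_5)$ permute five variables and let $\gamma$ be a
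transposition. The determinant, which is the sign, then cuts out an imaginary
field, whereas the cyclotomic determinant cuts out $k=\Q(\sqrt5\,)$. For (iii) we
use the regular representation of $\GL_2(\F_3)$, whose field of invariants is
purely transcendental over $\Q$ by \cite{Pl}, and a non-central involution.

For (ii), let $W$ be the six-dimensional absolutely irreducible representation of
$S_5$ over $\Q$. Its endomorphisms commuting with $A_5$ form the field $k$, on
which odd permutations act non-trivially by conjugation. So $W$ is a
three-dimensional space over $k$, on which $G=S_5\times\{\pm1\}$ acts
semilinearly. The subgroup $A_5\times\{\pm1\}$ acts linearly, as the reflection
group of the icosahedron. By Chevalley's theorem, its invariants in the symmetric
algebra of $W$ over $k$ form a graded polynomial ring in three variables. The
invariants of $G$ are a graded $\Q$-form of that ring, hence a polynomial ring
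over $\Q$. The fraction field $\mathcal L$ of the symmetric algebra is thus a
Galois extension of $\Q(T_1,T_2,T_3)$ with group $G$, in which the sign cuts out
$k$. Let $\pi$ be the projection onto $S_5$. Every $\varrho_a$ then has cyclotomic
determinant. Since $k$ is real, the argument of the first paragraph applies to
each $\gamma\in A_5$ with $\gamma^2=1$, so both parities occur. \qed

\begin{rem}\label{largep}{\rm
Theorem \ref{family} gives surjective examples for a prime $p\geq7$ as soon as
$\PGL_2(\F_p)$ is the Galois group of an extension of $\Q(T)$ with both odd and
even specializations. We do not know such extensions for general $p$. The modular
coverings of \cite{Fe05} cannot serve, since the representations attached to
$\Q$-curves are all odd.}
\end{rem}

%-----------------------------------------------------------------------
\section{\large Linear representations in the non-cyclotomic case}\label{linear}

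This last section bounds the dimension of $A_f$ rather than that of $B_f$. The
degree map is no longer needed, so CM newforms are allowed and the ramification at
other primes is unrestricted. This lets us replace existence by a density
statement.

Let $n$ be a common multiple of the orders of all the roots of unity of degree at
most $2g$. For $x\geq1$, let $N(x)$ be the field generated by the $n$-th roots of
unity and by all the Weil $r$-numbers of degree at most $g$ with $r\leq x$. It is
a finite Galois extension of $\Q$. Let $\mathcal P(x)$ be the set of primes
$\ell>\max(x,n)$ that are unramified in $N(x)$ and have $c$ in their Frobenius
class. This set has positive density.

\begin{lema}\label{weil}
Let $f$ be a newform with $[E:\Q]\leq g$ whose character is ramified at a prime
$\ell\in\mathcal P(x)$. Then $E\cap N(\ell)$ is strictly larger than $E\cap N(x)$.
\end{lema}

\pf Take any $p\neq\ell$. By (A) and (B), the eigenvalues of the elements of
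$\rho_f(I_\ell)$ are $n$-th roots of unity. Wild inertia has finite image of
$\ell$-power order, so it acts trivially. Let $\tau$ generate tame inertia and let
$\zeta,\zeta'$ be the eigenvalues of $\rho_f(\tau)$. Since
$\ell\equiv-1\pmod n$, conjugation by Frobenius gives
$\{\zeta,\zeta'\}=\{\zeta^{-1},\zeta'^{-1}\}$. As $\zeta\zeta'=\eps(\tau)\neq1$,
the eigenvalues are $1$ and $-1$.

So $\rho_f(I_\ell)$ has order two, and it commutes with the image of a Frobenius
element $\sigma$. The eigenvalue of $\rho_f(\sigma)$ on the line fixed by $\tau$
is
$$\alpha\,=\,\big(a(\sigma)+a(\sigma\tau)\big)/2.$$
It lies in $E$ by (A) and is a Weil $\ell$-number by (B). Hence
$\alpha\in E\cap N(\ell)$. On the other hand, $N(x)$ has a prime fixed by $c$ at
which $\ell$ has valuation one. Since $\alpha\overline\alpha=\ell$, the number
$\alpha$ cannot lie in $N(x)$. \qed

Let $\mathcal E_g$ be the set of positive integers $D$ for which there is a newform
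$f$ with $\dim A_f\leq g$ whose character ramifies at all the prime divisors of
$D$, with at most one exception.

\begin{thm}\label{density}
For every $g$, the set $\mathcal E_g$ has natural density zero.
\end{thm}

\pf Fix $m$ with $2^{m-1}>g$, and let $0<\eta<1$. Put $x_0=1$. For $i=1,\dots,m$,
choose a finite subset $S_i$ of $\mathcal P(x_{i-1})$ with
$$\prod_{\ell\in S_i}(1-1/\ell)\,<\,\eta,$$
and let $x_i$ be its largest element. Suppose that $D\in\mathcal E_g$ had a prime
divisor in each $S_i$. By Lemma \ref{weil}, at least $m-1$ of the inclusions
$E\cap N(x_{i-1})\subset E\cap N(x_i)$ would be strict, and so $[E:\Q]>g$.
Therefore each element of $\mathcal E_g$ is prime to all the members of some
$S_i$. The upper density of $\mathcal E_g$ is thus at most $m\eta$, and $\eta$ is
arbitrary. \qed

In particular, for almost every real quadratic field, all the newforms of any
level whose character is that of the field have $\dim A_f>g$. The consequence for
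mod $p$ representations is as follows.

\begin{coro}
Let $D$ be a positive integer outside $\mathcal E_g$. If the determinant of a
representation $\G_\Q\to\GL_2(\Fbar_p)$ ramifies at every prime divisor of $D$
other than $p$, then the representation arises from no abelian variety of
$\GL_2$-type of dimension at most $g$. For every odd $p$, there are odd absolutely
irreducible representations into $\GL_2(\F_p)$ to which this applies.
\end{coro}

\pf The character of a newform giving rise to the representation ramifies at each
of those primes, and this proves the first assertion. For the second, use
Theorem~\ref{density} to find a squarefree $D>3$ outside $\mathcal E_g$. Take a
ring class character of order four of $\Q(\sqrt{-D}\,)$ and induce it to $\G_\Q$.
The image is the dihedral group of order eight, which is conjugate to a subgroup
of $\GL_2(\Z)$ and stays absolutely irreducible modulo every odd prime. The
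determinant is the character of $\Q(\sqrt{-D}\,)$, which is odd and ramifies at
all the prime divisors of $D$. \qed

%-----------------------------------------------------------------------
\end{document}
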